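# The Monotone Disk Reconfiguration Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of bringing $n$ identical disks from one configuration in the plane to another, one disk at a time, with no disk moving twice. Any disk may take any target. Abrahamsen and Halperin posed the complexity of this problem as an open question.

We show that the problem is NP-complete in all three standard models: when disks slide along curves, when they translate along segments, and even when they can be lifted over one another. One reduction covers the three models, and it has a gap. For every $\varepsilon>0$, it is NP-hard to distinguish instances that can be solved with $n$ translations from instances that need more than $n+n^{1/2-\varepsilon}$ lifting moves. The exponent $1/2$ is best possible.

The reduction also applies to minimizing buffer space in unlabeled tabletop rearrangement, and to token jumping on subgraphs of the hexagonal grid.

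## 1 Introduction

Suppose that a robot arm has to rearrange a tray of identical jars into a new pattern. Most of the new positions are partly covered by jars in their old positions. The arm can always set some jars aside and fetch them later, but that takes extra moves and extra room. Ideally, each jar would go directly to a final position. This leads to the following question:

**Given two configurations of $n$ identical disks, can one be turned into the other by moving each disk at most once?**

Such a plan is called *monotone*. The same question arises for a fleet of interchangeable round robots, in which each robot should be dispatched only once.

There are three standard models of a move. In the *lifting* model a disk is picked up and put down at any free position. In the *sliding* model it follows a collision-free curve in the plane. In the *translation* model it follows a collision-free segment. Every translation is a slide, and every slide can be done by lifting.

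Abrahamsen and Halperin [2, Sect. 4] include the sliding question in their list of open problems on robotics and geometry, under the name *UnlabeledMonotoneReconfiguration*. They raise the translation model alongside it.

**Results.** We prove that the problem is NP-complete in each model, and that the minimum number of moves is hard to approximate within an additive $n^{1/2-\varepsilon}$; see Table 1. Our instances have no obstacles, no start position coincides with a target position, and every disk overlaps at most three disks of the other configuration. We then derive consequences for buffer minimization, token jumping, and balls in higher dimensions.

| Model | Lifting | Sliding | Translation |
|---|---|---|---|
| Monotone plan (Theorem 2) | NP-complete | NP-complete | NP-complete |
| Additive error that is NP-hard (Theorem 2) | $n^{1/2-\varepsilon}$ | $n^{1/2-\varepsilon}$ | $n^{1/2-\varepsilon}$ |
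| Additive error known to be achievable | $O(\sqrt n)$ [7] | $n/2+o(n)$ [4] | $n-1$ [1] |

*Table 1. Unlabeled congruent disks, with no start position equal to a target position.*

**Related Work.** The three models were studied by Abellanas et al. [1], by Bereg, Dumitrescu and Pach [4], and by Bereg and Dumitrescu [3]. Dumitrescu and Jiang [6] proved that minimizing the number of slides or translations is NP-hard. This leaves open whether one can recognize the instances that need only one move per disk. For *labeled* disks, monotone sliding is NP-hard [9].

The closest result is due to van der Horst, Löffler, Ophelders and Peters [11], who prove that monotone sliding of unlabeled *squares* is NP-hard. Their reduction builds corridors from squares that already stand on their targets and cannot move. Such walls do not constrain lifting, and they can be opened with a few extra moves. Our lower bound uses only the overlaps between starts and targets.

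Gao, Feng, Huang and Yu [7] study the number of objects that must be set aside at the same time in the lifting model. They prove that minimizing it is NP-hard for labeled objects, and they give an algorithm that sets aside $O(\sqrt n)$ unlabeled disks.

Without geometry, the lifting problem is a case of sequencing to minimize maximum cumulative cost [8, SS7], [10]. It is also closely related to independent set reconfiguration in bipartite graphs, which is NP-complete under token jumping [12]. These hardness proofs do not apply here, because the overlap graph of two disk packings is planar and has bounded degree.

**Notation.** We scale the disks to have diameter 5 and identify each with its center. Two disks *overlap* if their centers are at distance less than 5. A *configuration* is a set of pairwise non-overlapping disks. The input is a start configuration $S$ and a target configuration $T$, each of size $n$, with rational coordinates. If $S\cap T=\emptyset$, every disk has to move, so a plan is monotone exactly when it has $n$ moves.

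For $X\subseteq T$, let $\Gamma(X)$ be the set of starts that overlap some target in $X$, and put
$$f(X)=|\Gamma(X)|-|X|.$$
The *deficit* of an ordering of $T$ is the maximum of $f$ over its prefixes, including the empty one. Let $\operatorname{def}(S,T)$ be the least deficit of an ordering.

**Reduction Overview.** We treat free targets as money. Clearing a start that obstructs others is a charge, and uncovering a target is a reward. We first show that it is hard to order a certain system of charges and rewards without going into debt. The prerequisites in this system are simple enough to be drawn without crossings.

We then build the drawing from thick bands of overlapping disks. A band is too thick to be cut cheaply, yet its disks can all reach targets by short straight steps. Distant relay disks carry out the remaining moves along straight lines.

## 2 Preliminaries

**Lower Bound.** The following counting argument, variants of which underlie [3, 7], is our only lower bound on the length of a plan.

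**Lemma 1.** *If $S\cap T=\emptyset$, the minimum number of lifting moves is $n+\operatorname{def}(S,T)$.*

*Proof.* Given a plan, order the targets by the time at which their final occupants make their last moves. Let $X_i$ consist of the first $i$ targets. When the $i$th of these moves ends, every disk that started in $\Gamma(X_i)$ has moved, and only $i$ disks have made their last move. Thus at least $f(X_i)$ disks have moved and will move again. Every disk moves at least once, so the plan has at least $n+f(X_i)$ moves.

Conversely, take an ordering of deficit $k$, with prefixes $X_i$. List the starts so that every $\Gamma(X_i)$ is a prefix of the list. Park the first $k$ disks far away. For $i=1,\dots,n-k$, move disk $k+i$ to target $i$; this is legal because $|\Gamma(X_i)|\le k+i$. Finally, move the parked disks to the remaining targets. ∎

**Greedy Orderings.** A natural rule for the lifting model is to uncover one more target in as few moves as possible (cf. [2, Sect. 4]). This rule can fail. Take starts at $(0,0)$, $(\pm4,\pm4)$, $(96,0)$ and $(104,0)$. Take targets at $(\pm4,0)$, $(0,\pm4)$ and $(100,0)$, and two more far from everything.

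Fill the two distant targets, then the four near the origin in cyclic order, and then $(100,0)$. This ordering has deficit 0. The greedy rule uncovers $(100,0)$ before any target near the origin, and the next prefix then has $f=5-4=1$.

**Membership in NP.** A monotone plan is specified by a list of at most $n$ start–target pairs. Lifts and translations can be checked with rational arithmetic. Checking a slide is a motion planning problem with two degrees of freedom, which takes polynomial time [14]. Hence the problem is in NP in all three models.

## 3 A Ledger Problem

A *ledger* is a set of *charges* and *rewards*, each with a positive integer amount. Every reward has a set of charges as its *prerequisites*. In this section we encode a numerical matching problem as a ledger in which each of many items must be handled either early or late. Such two-sided choices are in the spirit of the hardness proof of Monien and Sudborough for layouts of weighted trees [13].

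**Balanced Sets.** An instance of Numerical 3-Dimensional Matching consists of three classes of $q$ positive integers each, with total $qB$. The task is to partition them into $q$ triples of sum $B$, each having one number from every class. The problem is NP-complete even when $B$ is bounded by a polynomial in $q$ [8, SP16]. We may assume that all numbers are less than $B$ and, after scaling, that 3 divides $B$.

Add $B$ to every number of the second class and $5B$ to every number of the third. Call the resulting numbers $e_1,\dots,e_{3q}$, and put $b=7B/3$ and $L=6B$. The classes now occupy disjoint ranges within $[1,L]$, no $e_i$ equals $b$, and $\sum_i e_i=3bq$.

List all triples of indices, one from each class, whose numbers have sum $3b$. Number them $1,\dots,m$. We may assume $m\ge q$, since otherwise there is no matching.

For triple $g$ we create four *items* of *level* $g$:

- three *light* items of weight 1, whose *positions* are the three numbers of the triple;
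- one *heavy* item of weight 3 and position $b$.

Item $j$ has weight $w_j$ and position $p_j$. The total weight is $6m$. For $1\le p\le L$ let
$$\gamma(p)=|\{i:e_i\ge p\}|+\begin{cases}3(m-q)&\text{if }p\le b,\\0&\text{otherwise.}\end{cases}$$
Note that $\gamma(p)\le 3m$. A set $E$ of items is *balanced* if

1. the items of $E$ in each level have total weight 3, and
2. for each $p=1,\dots,L$, the items of $E$ with position at least $p$ have total weight at most $\gamma(p)$.

**Lemma 2.** *A balanced set exists if and only if the matching instance is solvable.*

*Proof.* Given a matching, take the light items of its triples and the heavy items of the other $m-q$ triples. This set is balanced.

Conversely, let $E$ be balanced. From each level it contains either the three light items or the heavy item. In both cases the level contributes $3b$ to $\sum_{j\in E}w_jp_j$.

Sum condition 2 over all $p$. The left sides add up to $\sum_{j\in E}w_jp_j=3bm$. The right sides add up to $3bq+3(m-q)b=3bm$. Therefore condition 2 holds with equality for every $p$.

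Taking differences, we find that for each $p\ne b$ the number of light items of $E$ at position $p$ equals the number of indices $i$ with $e_i=p$. So the triples whose light items lie in $E$ use every value exactly as often as it occurs in the input. Equal values belong to the same class, so reassigning indices among equal values gives a matching. ∎

**The Ledger.** Let $K=2m+L$. For $0\le k\le K$ define
$$h_k=\max\{m-k,\;0,\;k-m-L\},\qquad d_k=13m\,h_k+6m .$$
Thus $h_k$ falls from $m$ to 0, stays there, and rises back to $m$. Define $t_1,\dots,t_K$ by
$$
\begin{aligned}
t_k&=3k &&(1\le k\le m),\\
t_{m+p}&=2\gamma(p)-3m &&(1\le p\le L),\\
t_{m+L+g}&=-3(m+g-1) &&(1\le g\le m).
\end{aligned}
$$

The ledger has the following entries, where $1\le k\le K$ and $j$ ranges over the items, with $g$ the level of $j$.

| Entry | Amount | Prerequisites |
|---|---|---|
| main reward $R_0$ | $d_0$ | none |
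| main charge $C_k$ | $d_{k-1}-t_k$ | |
| main reward $R_k$ | $d_k-t_k$ | $C_1,\dots,C_k$ |
| main charge $C_{K+1}$ | $d_K+6m$ | |
| item charge $c_j$ | $13mg+w_j$ | |
| *refund* $r_j$ | $13mg$ | $c_j$ |
| *bonus* $r'_j$ | $2w_j$ | $c_j$ and $C_1,\dots,C_{m+p_j}$ |

All amounts are positive, since $t_k\le 3m$ and every $d_k\ge 6m$. The charges and the rewards have the same total.

A *schedule* is an ordering of the entries in which every reward follows its prerequisites, the main charges appear in order of index, and $C_{K+1}$ is last. The *balance* at any moment is the total of the rewards collected minus the total of the charges paid. A schedule is *solvent* if the balance is never negative.

**Lemma 3.** *A solvent schedule exists if and only if a balanced set exists.*

*Proof.* We use the following bounds. When exactly $k\le K$ main charges have been paid, the main entries contribute at most $d_k$ to the balance. Immediately after $C_k$ is paid, they contribute at most $t_k$. An item whose charge has been paid contributes at most $w_j$, and at most $-w_j$ if its bonus has not been collected.

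Consider a solvent schedule. Suppose that the charge of an item of level $g$ is paid when exactly $k$ main charges have been paid. The balance afterwards is at most $d_k+6m-13mg$, which is negative if $h_k<g$. So either $k\le m-g$, and we call the item *early*, or $k\ge m+L+g$, and we call it *late*.

Let $E$ be the set of early items, and let $a_g$ be the total weight of the early items of level at least $g$. We examine the balance immediately after each of $C_1,\dots,C_K$.

- *After $C_k$ with $k=m-g+1$, where $1\le g\le m$.* All early items of level at least $g$ have been paid, and no bonus is available. The balance is at most $3(m-g+1)-a_g$.
- *After $C_{m+L+g}$.* No late item of level at least $g$ has been paid. The items of lower level have total weight $6(g-1)$. The balance is at most $t_{m+L+g}+a_g+6(g-1)=a_g-3(m-g+1)$.

These two bounds give $a_g=3(m-g+1)$ for every $g$, which is condition 1. In particular, $E$ has weight $3m$.

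- *After $C_{m+p}$.* Exactly the items of $E$ have been paid. Those with $p_j\ge p$ have not received their bonuses. The balance is at most
$$t_{m+p}+3m-2\sum_{j\in E,\;p_j\ge p}w_j=2\Bigl(\gamma(p)-\sum_{j\in E,\;p_j\ge p}w_j\Bigr).$$

This gives condition 2, so $E$ is balanced.

Conversely, let $E$ be balanced. Pay the main charges in order, and collect every reward as soon as its prerequisites are paid. Pay the items of level $g$ that lie in $E$ just before $C_{m-g+1}$. Pay the other items of level $g$ just before $C_{m+L+g+1}$.

Each item of level $g$ is then paid at a stage $k$ with $h_k=g$, so the balance afterwards is at least $d_k-13mg-6m=0$. After each of $C_1,\dots,C_K$, the balance equals the corresponding upper bound above, which is nonnegative. After $C_{K+1}$ it is zero. ∎

## 4 Construction and the Lifting Model

We now build $S$ and $T$ from the ledger and an integer $W\ge2$, which will determine the gap. Split each entry of amount $a$ into $Wa$ *units*. Let $N$ be the number of charge units, which is also the number of reward units. We have $N\ge Wd_0\ge 19W$.

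**Sites.** Apart from the relays described below, all disks belong to *sites*, which are points of $\mathbb Z^2$. There are three kinds.

- A *full* site $v$ has a target at $6v$ and a start at $6v+(2,2)$.
- A *charge site* has only the start.
- A *reward site* has only the target.

The starts are at least 6 apart, and so are the targets. The vector from a target to a start has both coordinates congruent to 2 modulo 6. The only such vectors of length less than 5 are $(2,2)$, $(-4,2)$ and $(2,-4)$. Hence the target of $v$ overlaps exactly the starts of $v$, $v-(1,0)$ and $v-(0,1)$, where these exist.

Draw an arc $u\to v$ when $u\neq v$ and the start of $u$ overlaps the target of $v$. Every arc goes one step right or one step up, so the resulting digraph is acyclic.

**Slabs and Lanes.** List the entries of the ledger as follows. Begin with $R_0$. For $k=1,\dots,K$, append $C_k$ and $R_k$, and then append $c_j,r_j,r'_j$ for each item $j$ with $m+p_j=k$. End with $C_{K+1}$. Assign the columns $2,4,\dots,4N$ to the units in this order.

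A *slab* is a rectangle of full sites. Slab 0, the *main slab*, spans all columns from 2 to $4N$. Each item $j$ has its own slab, which spans all columns from the first unit of $c_j$ to the last unit of $r'_j$. Number the item slabs $1,\dots,4m$ from left to right. Slab $i$ occupies the $2N$ rows $y_i+1,\dots,y_i+2N$, where $y_i=(5i+2)N$.

The main entries *belong* to the main slab, and $c_j,r_j,r'_j$ belong to the slab of $j$. Every unit has a *lane*, which is a vertical run of sites in its column.

- For the $a$th charge unit from the left that belongs to slab $i$, the lane begins with a charge site in row $y_i-2a$. It ends in the top row of slab $i$.
- For a reward unit that belongs to slab $i$, the lane ends with a reward site in row $y_i+2N+2$. It begins in the bottom row of slab $i$, except that the lane of a bonus unit begins in the bottom row of the main slab.

All other sites of the lanes are full, and there are no further sites. The lanes are pairwise disjoint.

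```
                          ^    ^
                          |    |
                     ###########      item slab
                     |         |
                     o         |
  ^         ^                  |          ^
  |         |                  |          |
  #########################################   main slab
       |                             |
       o                             |
                                     o
  R0   C1   R1  ...  c    r    r'    C    R
```

*Figure 1. The layout, with one lane shown for each entry. Charge sites are marked* `o` *and reward sites* `^`*.*

**Lemma 4.** *Consider a unit of a charge $C$ and a unit of a reward $R$. There is a directed path from the charge site of the first to the reward site of the second if and only if $C$ is a prerequisite of $R$. In that case both lanes cross all rows of some slab, and the charge lane is to the left of the reward lane.*

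*Proof.* Outside the slabs, sites occur only in even columns, and every slab begins and ends in an even column. So every arc lies within a slab or within a lane. A path can pass from one slab to another only along a bonus lane, going up from the main slab. It then stays within the columns of that bonus, since these are the last columns of the item slab.

It follows that a charge site of $c_j$ reaches exactly the reward sites of $r_j$ and $r'_j$. A charge site of $C_k$ reaches exactly the reward sites of the main rewards and bonuses to its right. These are the $R_{k'}$ with $k'\ge k$ and the $r'_j$ with $m+p_j\ge k$. The common slab is the slab of $j$ in the first case and the main slab in the second. ∎

**Relays.** Choose an integer $D\ge12$, polynomial in $N$ and $m$, such that all centers defined so far lie in $[0,D]^2$.

- For each charge site, with start $(x,y)$, add a *left relay*: a start at $(-10D-1,y)$ and a target at $(-10D,y)$.
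- For each reward site, with target $(x,y)$, add a *top relay*: a start at $(x,10D)$ and a target at $(x,10D+1)$.

Any two charge sites are at least two rows apart, and any two reward sites are at least two columns apart. Thus different relays are at least 12 apart. The two disks of a relay overlap each other and nothing else.

This completes $S$ and $T$. They are configurations of the same size $n=O(mN^2)$, and $S\cap T=\emptyset$.

**Reading a Schedule from a Plan.** The next lemma shows that a plan gains almost nothing by cutting through a slab or a lane.

**Lemma 5.** *If $\operatorname{def}(S,T)\le W-2$, the ledger has a solvent schedule.*

*Proof.* Fix an ordering of $T$ with deficit at most $W-2$, and consider a prefix $X$. Call a site *done* if it has a target in $X$. Call it *broken* if it has a start in $\Gamma(X)$ but is not done. Every target of a full site or a relay overlaps its own start. Therefore
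$$f(X)\ \ge\ \#\{\text{broken sites}\}-\#\{\text{done reward sites}\}.\tag{1}$$
It follows that there are at most $N+W-2<2N$ broken sites. So every slab has a row with no broken site.

If $u\to v$ is an arc and $v$ is done, then $u$ is done or broken. Hence a directed path that ends at a done site either consists of done sites or contains a broken site. Call a reward lane *complete* if all of its sites are done. We obtain two facts.

(a) *If a reward site is done but its lane is not complete, the lane contains a broken site.*

(b) *If some lane of a reward $R$ is complete, every lane of every prerequisite of $R$ contains a broken site.*

Fact (a) is immediate. For (b), take the slab provided by Lemma 4 and a row of it with no broken site. The complete lane meets this row in a done site. So all sites of the row to its left are done, including the one in the charge lane. The charge site at the bottom of that lane has no target and is not done. Hence the charge lane contains a broken site.

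Let $A(X)$ be the total amount of the charges that are prerequisites of some reward with a complete lane. Since the lanes are disjoint, (1), (a) and (b) give
$$f(X)\ \ge\ W A(X)-\#\{\text{complete lanes}\}.\tag{2}$$

Now let $X$ grow one target at a time. Each new target completes at most one lane. Order the rewards by the moment at which they first have a complete lane. Form a schedule by paying, just before each reward, its unpaid prerequisites, with the main charges in order of index. Pay $C_{K+1}$ last.

Let $\beta$ be the balance just before a reward $R$ is collected. Let $X$ be the prefix at which $R$ first has a complete lane. The charges paid so far total $A(X)$. Exactly one lane of $R$ is complete, and all other complete lanes belong to earlier rewards. By (2),
$$W-2\ \ge\ f(X)\ \ge\ -W\beta-1.$$
Thus $\beta>-1$, and so $\beta\ge0$ because $\beta$ is an integer. The balance is smallest just before a reward or at the end, where it is zero. Hence the schedule is solvent. ∎

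## 5 Other Models

By Lemmas 1 and 5, a ledger with no solvent schedule forces at least $n+W-1$ moves in every model. It remains to carry out a solvent schedule in the most restrictive model, using one translation per disk. We use two operations, *steps* and *transfers*. Throughout, every stationary disk stands on a position of $S\cup T$.

**Steps.** To *step* a full site is to translate its disk from its start to its target.

**Lemma 6.** *A full site can be stepped if the starts of its in-neighbors are vacant and the targets of its out-neighbors are vacant.*

*Proof.* Put the origin at the target of the site, so that the disk moves from $(2,2)$ to $(0,0)$. A center with a coordinate outside $(-5,7)$ is at distance at least 5 from this segment.

The only other starts to consider are $(-4,2)$, $(2,-4)$ and $(-4,-4)$. The only other targets to consider are $(6,0)$, $(0,6)$ and $(6,6)$. In each list, the first two positions are vacant by assumption, and the third is at distance $\sqrt{32}>5$ from the segment. ∎

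**Transfers.** A *transfer* from a charge site $u$ to a reward site $v$ consists of three translations.

1. The disk of the top relay of $v$ moves straight down to the target of $v$.
2. The disk of the left relay of $u$ moves to the target of the top relay of $v$.
3. The disk of $u$ moves straight left to the target of the left relay of $u$.

**Lemma 7.** *Suppose that neither $u$ nor $v$ has taken part in a transfer, that the full site directly below $v$ has been stepped, and that the full site directly above $u$ has not. Then the transfer from $u$ to $v$ is collision-free.*

*Proof.* *First move.* Write $v=(x,y)$. The only other site $(x',y')$ with $|x'-x|\le1$ and $y'\ge y-1$ is $(x,y-1)$. Indeed, the odd columns $x\pm1$ have sites only in slabs, and no slab above that of $v$ meets these columns.

The start of $(x,y-1)$ is vacant, and its target is at distance 6 from the path. All remaining sites are at least two columns away or at least two rows below $v$, so their disks are at distance at least 10. Other relays are at distance at least 12.

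*Second move.* The path runs from a point $(-10D-1,y)$ to a point $(x,10D+1)$, where now $x,y\in[0,D]$. It lies in the half-plane in which the second coordinate exceeds the first by at least $9D$. So it is far from the disks of all sites.

Both components of the displacement lie in $[9D,12D]$. Hence both components of the unit direction vector lie in $[3/5,4/5]$. A disk of any other relay is offset from one endpoint of the path by at least 12 along one axis and by at most 1 along the other. Its distance from the line of motion is at least $12\cdot\frac35-\frac45>5$.

*Third move.* Write $u=(x,y)$, and let $u$ belong to slab $i$. Rows $y-1$, $y$ and $y+1$ lie below slab $i$ and above the reward sites of all earlier slabs. The earlier charge lanes of slab $i$ begin in row $y+2$ or higher. The later charge lanes of slab $i$, and all bonus lanes passing through these rows, lie in column $x+2$ or beyond.

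Thus the only other site $(x',y')$ with $x'\le x+1$ and $|y'-y|\le1$ is $(x,y+1)$. Its target is vacant, and its start is at distance 6 from the path. The disks of all remaining sites are at distance at least 10, and other relays are at distance at least 12. ∎

**Moving All the Disks.** We can now follow a schedule entry by entry.

**Lemma 8.** *If the ledger has a solvent schedule, then $S$ can be turned into $T$ with $n$ translations.*

*Proof.* To collect a reward $R$, take all full sites that have not been stepped and have a directed path to a reward site of $R$. Step them in topological order, and then declare the reward sites of $R$ *open*.

To pay a charge, perform a transfer from each of its charge sites to an open reward site that is still unfilled. Such sites exist because the schedule is solvent. When the schedule ends, step the remaining full sites in topological order.

We check Lemma 6 for a site $v$ that is about to be stepped. Its full in-neighbors have already been stepped. An in-neighbor that is a charge site has been vacated: either the schedule has ended, or by Lemma 4 its charge is a prerequisite of the reward being collected. A full out-neighbor is stepped only after $v$, and a reward out-neighbor is opened only after $v$ is stepped. So the targets of the out-neighbors are vacant.

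We check Lemma 7 for a transfer. The site below an open reward site has been stepped. The site above a charge site is stepped only after that charge site has been vacated.

There are $N$ charge sites and $N$ reward sites, so each of them takes part in exactly one transfer. Thus every disk moves exactly once and every target is filled. ∎

**Theorem 1.** *Fix $0<\varepsilon<1/2$. Consider configurations $S$ and $T$ of $n$ congruent disks with integer centers, such that $S\cap T=\emptyset$ and every disk overlaps at most three disks of the other configuration. It is NP-hard to distinguish between the following cases:*

- *$S$ can be turned into $T$ with $n$ translations;*
- *every plan that turns $S$ into $T$ has more than $n+n^{1/2-\varepsilon}$ moves, even in the lifting model.*

*Proof.* The amounts in the ledger are polynomial in $q$, and $n=O(mN^2)$. Hence $n\le QW^2$ for an integer $Q$ that is polynomial in $q$ and independent of $W$. Choose $W=(2Q)^{\lceil1/\varepsilon\rceil}$. The construction then takes polynomial time, and
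$$n^{1/2-\varepsilon}\le Q^{1/2}W^{1-2\varepsilon}\le W/4<W-1 .$$

If the matching instance is solvable, Lemmas 2, 3 and 8 give a plan with $n$ translations. Otherwise, Lemmas 2, 3 and 5 give $\operatorname{def}(S,T)\ge W-1$. By Lemma 1, every lifting plan then has at least $n+W-1$ moves. ∎

The sliding model lies between the other two, and membership in NP was shown in Section 2. We conclude:

**Theorem 2.** *In each of the lifting, sliding and translation models, deciding whether unlabeled congruent disks admit a monotone plan is NP-complete. In each model, and for every fixed $\varepsilon>0$, it is NP-hard to approximate the minimum number of moves within an additive error of $n^{1/2-\varepsilon}$.*

## 6 Extensions

**Running Buffers.** In the model of Gao et al. [7], each disk goes to a target either directly or by way of an external buffer. The objective is to minimize the largest number of disks held in the buffer at one time.

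The disks in the buffer are exactly those that have moved and will move again. So the proof of Lemma 1 shows that the optimum is $\operatorname{def}(S,T)$ when $S\cap T=\emptyset$. By Theorem 1, it is NP-hard to distinguish an optimum of 0 from one larger than $n^{1/2-\varepsilon}$, even for unlabeled congruent disks. In particular, no multiplicative approximation is possible unless P = NP.

**Optimality of the Exponent.** Gao et al. [7] show that $O(\sqrt n)$ running buffers always suffice for unlabeled congruent disks. Thus $\operatorname{def}(S,T)=O(\sqrt n)$, and by Lemma 1 there is always a plan with $n+O(\sqrt n)$ lifting moves. The exponent $1/2$ in Theorem 1 therefore cannot be increased.

**Token Jumping.** In token jumping, tokens occupy an independent set of a graph. A move takes one token to any other vertex, provided that the tokens still form an independent set. Deciding whether one independent set can be reached from another is NP-complete on bipartite graphs [12]. Our construction shows that the problem stays hard on planar bipartite graphs of maximum degree three.

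**Theorem 3.** *Token jumping is NP-complete on induced subgraphs of the hexagonal grid.*

*Proof.* Membership in NP follows from [12]. For hardness, use the overlap graph of the configurations $S$ and $T$ from Section 4. The disks of the sites form an induced subgraph of the hexagonal grid, and the relays add isolated edges, which can be placed elsewhere in the grid. A monotone plan is a sequence of jumps from $S$ to $T$. By Lemma 1 and the proof of Theorem 1, it suffices to show that any such sequence implies $\operatorname{def}(S,T)=0$. We use the uncrossing argument of Bienstock and Seymour [5].

Let $X_i$ be the set of occupied targets after $i$ jumps. Then $X_0=\emptyset$, the last set is $T$, and $|X_i\setminus X_{i-1}|\le1$. Also $f(X_i)\le0$, since the other $n-|X_i|$ tokens occupy starts outside $\Gamma(X_i)$. Among all sequences of sets with these properties and this length, choose one that minimizes $\sum_i f(X_i)$ and, subject to that, $\sum_i|X_i|$.

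Suppose that $X_{i-1}\not\subseteq X_i$ for some $i$. Neither set is then the first or the last in the sequence. If $f(X_{i-1}\cup X_i)<f(X_i)$, replace $X_i$ by the union. Otherwise, submodularity of $f$ gives $f(X_{i-1}\cap X_i)\le f(X_{i-1})$, and we replace $X_{i-1}$ by the intersection. Either replacement preserves the properties and contradicts minimality. So the sets form a chain, which gives an ordering of deficit 0. ∎

**Higher Dimensions.** Theorem 1 also holds for congruent balls in any fixed dimension $d\ge2$. Place the centers of our construction in a plane. The translations of Lemma 8 remain collision-free, and Lemmas 1 and 5 depend only on which starts and targets overlap.

**Open Problems.** For sliding and translation, the best plan can exceed $n$ moves by a linear amount [4, 6]. We do not know whether the gap in Theorem 2 can be made linear in these two models, or whether they admit approximation schemes. The worst-case number of moves also remains open. Up to lower-order terms, it lies between $16n/15$ and $3n/2$ for sliding [4], and between $5n/3$ and $2n$ for translation [1, 6].
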